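\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\wotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Lt}{\mathbin{\widehat{\otimes}}^{\mathbb{L}}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\DD}{\mathbb{D}}
\newenvironment{pf}{\par\noindent{\bf Proof.}\ }{\ \hfill$\Box$\par\medskip}

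\begin{document}

\title[Banach localizations of affinoid algebras]{Banach localizations of affinoid algebras as compact subsets of Berkovich spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the homotopy epimorphisms from an affinoid algebra to arbitrary commutative Banach algebras, over any non-Archimedean field. Ben-Bassat and Kremnizer showed that those with affinoid target are the embeddings of affinoid domains. We define an ultrametric on the Berkovich spectrum and prove that the idempotent objects of the derived category of Banach modules correspond bijectively to the compact subsets at positive distance from their complement. The homotopy epimorphisms correspond to the subsets of this kind without higher cohomology, and in dimension one to all of them. They are flat and have the universal property of an affinoid domain. Finitely many of them form a cover exactly when their spectra cover. The main tool is that exactness of a complex of Banach modules can be tested at Berkovich points, provided that the constants are uniform.
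\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In the relative algebraic geometry of To\"en and Vezzosi \cite{TV}, the part of open immersions is played by \emph{homotopy epimorphisms}, the morphisms of algebras $\mA\to\mB$ for which $\mB\Lt_{\mA}\mB\to\mB$ is an isomorphism. In complex analysis this condition goes back to Taylor \cite{Tay2}. Ben-Bassat and Kremnizer \cite[\S5]{BK} proved that a morphism between affinoid algebras over a non-Archimedean field $k$ is a homotopy epimorphism exactly when it defines an affinoid domain. They also proved that finitely many such morphisms form a cover exactly when the domains cover the Berkovich spectrum. The definition, however, allows $\mB$ to be any Banach algebra. In this article we determine the homotopy epimorphisms out of an affinoid algebra, and the covers which they form, with no hypothesis on the targets.

Analogues of the theorem of \cite{BK} are known for dagger affinoid algebras \cite{BB}, for Stein algebras \cite{BBK,AP} and for algebras of continuous functions \cite{BaM}. In each case the target is assumed to be of the same kind as the source. Further homotopy epimorphisms come from Liu domains \cite{Xia}, from derived rational localizations \cite{BaK} and from analytifications \cite{BM}. Bambozzi and Kremnizer point out in \cite[\S2.3]{BaK} that the whole class is hard to describe in the absence of a finiteness condition, and we know of no earlier description of it for an affinoid of positive dimension. Ours uses the following notion.

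\begin{defn}\label{defn:dist}
Let $\mA$ be a quotient of $\mT=k\{r_1^{-1}T_1,\dots,r_n^{-1}T_n\}$ and put $X=\mM(\mA)\subset\DD=\mM(\mT)$. Write $\tau_i=T_i\otimes1-1\otimes T_i$. For $x,y\in\DD$ let
\[
\rho(x,y)=\sup\Big\{\frac{1}{\max_i\|u_i\|}\ \Big|\ u_i\in\mH(x)\wotimes_k\mH(y),\ \sum_i u_i\tau_i=1\Big\},
\]
with $\sup\emptyset=0$. For subsets, $\rho(Y,Z)$ is the infimum of $\rho$ on $Y\times Z$, with $\inf\emptyset=\infty$. A subset $S\subset X$ is \emph{uniformly open} if $\rho(S,X\setminus S)>0$.
\end{defn}

The function $\rho$ is an ultrametric extending the usual distance between $k$-points. To every compact uniformly open $S$ we attach an explicit bounded complex $\mA_S$ of Banach $\mA$-modules, which is a completed form of the cohomology of the structure sheaf on $S$. We call $S$ \emph{Stein} if $\mA_S$ is strictly exact in positive degrees. Theorems \ref{thm:class}, \ref{thm:main} and \ref{thm:covers} then say the following. The field $k$ is arbitrary, and $\mA$ may be singular, non-reduced or non-strict.
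\begin{enumerate}
\item The map $S\mapsto\mA_S$ is a bijection from the compact uniformly open subsets of $X$ to the idempotent objects of $D^-(\mA)$, up to isomorphism.
\item The homotopy epimorphisms from $\mA$ to Banach algebras are exactly the morphisms $\mA\to\mA_S$ with $S$ Stein, and $\mM(\mA_S)=S$. If $\dim X\le1$, every compact uniformly open set is Stein.
\item Each of them is flat, is transversal to all affinoid $\mA$-algebras, and has the universal property of an affinoid domain.
\item Finitely many of them form a cover if and only if their spectra cover $X$, and then Tate's acyclicity theorem holds for them.
\end{enumerate}
For an affinoid target, (3) gives back the theorem of \cite{BK} that homotopy epimorphisms are affinoid domains, without the Gerritzen--Grauert theorem. Many other targets occur, such as the functions on a Cantor set of circles, or $\mH(x)$ for any non-classical point $x$ of the disc over an algebraically closed field. If $k$ is perfectoid or has residue characteristic zero, a subset of $\DD$ is uniformly open exactly when it is stable under all small enough translations over all extensions of $k$ (Proposition \ref{prop:geom}). Over other fields this can fail (Example \ref{ex:imperfect}).

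The plan of testing an idempotent object on residue fields comes from Neeman's classification of smashing subcategories over a Noetherian ring \cite{Ne}, and the algebraic counterpart of the flatness in (3) is due to \cite{AMSTV}. For Banach modules we need exactness at each point with a constant independent of the point. Theorem \ref{thm:detect} shows that this implies global exactness. Its proof combines Koszul complexes, used as in Taylor's joint spectrum \cite{Tay1}, with the vanishing theorem of Bartenwerfer \cite{Bar} and van der Put \cite{vdP} for small functions on a polydisc. Our way of keeping track of constants is close to the normed exactness of Clausen and Scholze \cite[Lecture IX]{Sz2}. It is set out in the appendix.

\section{Idempotent objects in derived categories of Banach modules}

The field $k$ is complete and non-Archimedean, and its valuation may be trivial. Field extensions are complete and isometric. Norms are ultrametric, algebras are commutative, and we choose norms so that multiplications and actions are contracting. The symbol $\coprod$ denotes the completed direct sum with the maximum norm. A Banach $\mA$-module is \emph{free} if it has the form $\mA\wotimes_kV$ with $V$ such a sum of one-dimensional spaces.

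We use the derived categories of Schneiders \cite{Sch}, as in \cite{BK}. Every object of $D^-(\mA)$ is represented by a bounded above complex of free modules. Such complexes compute $\Lt_{\mA}$, and they vanish in $D^-(\mA)$ exactly when they are null-homotopic. Linear maps between finite modules over an affinoid algebra are bounded and strict \cite[\S2.1]{Ber}.

We write $D^{\le j}$, respectively $D^{\ge j}$, for the complexes which in each degree $i>j$, respectively $i<j$, are $c_i$-exact for some $c_i$ (Definition \ref{defn:cexact}). By Remark \ref{rem:cexact} these classes are halves of the left and right t-structures of \cite[\S1.2]{Sch}. They are therefore closed under isomorphisms, extensions and retracts. The objects of $D^{\le0}\cap D^{\ge0}$ are those isomorphic to a Banach module.

\begin{defn}
An \emph{idempotent object} is a morphism $\eta:\mA\to E$ in $D^-(\mA)$ whose fibre $F$, defined by the exact triangle $F\to\mA\to E$, satisfies $F\Lt_{\mA}E=0$. Its \emph{support} is the set of $x\in X$ with $E\Lt_{\mA}\mH(x)\ne0$.
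\end{defn}

\begin{rem}\label{rem:idem}
We use the following formal properties, for which see \cite[\S3]{BF}.
\begin{enumerate}
\item A morphism of Banach algebras $\mA\to\mB$ is a homotopy epimorphism if and only if it is an idempotent object. If an idempotent object $E$ is a Banach module, the inverse of $\eta\otimes1:E\to E\wotimes_{\mA}E$ is its unique algebra structure with unit $\eta$, and it is commutative.
\item If $F\Lt_{\mA}N=0$, then every morphism $\mA\to N$ extends uniquely to $E$. For a second idempotent object $E'$, a morphism $E\to E'$ under $\mA$ exists if and only if $F\Lt_{\mA}E'=0$, and it is then unique.
\item Derived tensor products and derived base changes of idempotent objects are idempotent. By Lemma \ref{lem:extend}, the support of a base change is the preimage of the support.
\end{enumerate}
\end{rem}

From now on $\mA=\mT/I$, $X$, $\DD$ and $\tau_i$ are as in Definition \ref{defn:dist}. The Koszul complex of $\tau_1,\dots,\tau_n$ on $\mT\wotimes_k\mT$ is a strict resolution of $\mT$. In particular, for each $f\in\mT$ we can write
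\begin{equation}\label{eq:hefer}
f\otimes1-1\otimes f=\sum_ig_i\tau_i,\qquad g_i\in\mT\wotimes_k\mT .
\end{equation}
The terms of this resolution are free over either factor, and $\wotimes_k$ is exact by Lemma \ref{lem:extend}. Hence $M\Lt_{\mT}N$ is represented by the total Koszul complex $\Kos(M,N)$ of the $\tau_i$ on $M\wotimes_kN$, with Koszul degrees $-n,\dots,0$. If $\sum u_i\tau_i=1$ for operators $u_i$ commuting with the $\tau_j$ and the differentials, then exterior multiplication by $(u_i)$ is a null-homotopy of this complex of norm at most $\max_i\|u_i\|$.

\begin{lem}\label{lem:AtoT}
Let $M,N\in D^-(\mA)$. If $M\Lt_{\mA}N=0$, then $M\Lt_{\mT}N=0$.
\end{lem}
\begin{pf}
Take $M$ and $N$ to be complexes of free $\mA$-modules. Then
\[
\Kos(M,N)=(M\wotimes_kN)\wotimes_{\mA\wotimes_k\mA}\Kos(\mA,\mA),
\]
and the first factor is a complex of free $\mA\wotimes_k\mA$-modules. The second is a bounded complex of finite modules. It is therefore an iterated extension of shifts of its cohomology modules $H$, on which $\mA\wotimes_k\mA$ acts through $\mA$. The contribution of $H$ is $M\wotimes_{\mA}N\wotimes_{\mA}H$, which is null-homotopic.
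\end{pf}

For a subset $Z\subset\DD$ we put
\[
\mH_Z=\coprod_{x\in Z}\mH(x).
\]
This is a Banach $\mT$-module, and an $\mA$-module if $Z\subset X$. The vanishing of $N\Lt\mH_Z$ means that, in each degree, the fibres of $N$ at the points of $Z$ are exact with a common constant.

\section{Seminormed sheaves on polydiscs}

Sheaves in this section are abelian sheaves on the compact Hausdorff space $\DD$.

\begin{defn}
A \emph{seminormed sheaf} is a sheaf $\mF$ with an increasing family of subsheaves $\mF_{<a}$, $a>0$, such that $\mF=\bigcup_a\mF_{<a}$ and $\mF_{<a}=\bigcup_{a'<a}\mF_{<a'}$. For $0<a<b\le\infty$ we put $\mF_{a,b}=\mF_{<b}/\mF_{<a}$. We use the same notation for the open balls of a seminormed group.
\end{defn}

The structure sheaf $\mO$ is seminormed, with $\mO_{<a}$ the sheaf of functions of absolute value $<a$ at every point. The stalk of $\mO_{a,b}$ at $x$ is $\mH(x)_{a,b}$. The next two lemmas are the theorem of Bartenwerfer and van der Put, in the form we need. We give a proof which covers all radii and all fields. The induction is van der Put's; compare \cite[Theorem 13]{KST}.

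\begin{lem}\label{lem:line}
Let $n=1$, let $Z\subset\DD$ be compact and connected, and let $R(Z)$ be the ring of rational functions without poles on $Z$, with the supremum seminorm. Then $H^0(Z,\mO_{a,b})=R(Z)_{a,b}$ and $H^1(Z,\mO_{a,b})=0$. Moreover $H^i(Z,\mF)=0$ for $i\ge2$ and every sheaf $\mF$.
\end{lem}
\begin{pf}
The affine line is a tree \cite[\S4.2]{Ber}. Let $x$ be a point which is not an end, and let $U$ be a bounded component of its complement. For $g\in k(T)$ let $g_U$ be the sum of the partial fractions of $g$ with poles in $U$. We have the Mittag-Leffler estimates
\begin{equation}\label{eq:ML}
|g_U|\le|g(x)|\ \text{ outside }U,\qquad|g-g_U|\le|g(x)|\ \text{ on }U\cup\{x\}.
\end{equation}
Indeed, if $k$ is algebraically closed, then $U$ is an open disc, and $g_U$ and $g-g_U$ are the negative and non-negative parts of the Laurent expansion of $g$ on a thin annulus in $U$ adjacent to $x$. In general, over the completed algebraic closure, $U$ becomes a finite disjoint union of such discs with boundary points above $x$, and we add their contributions.

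By the long exact sequence it is enough to treat $\mG=\mO_{a,\infty}$. The map $R(Z)_{a,\infty}\to H^0(Z,\mG)$ is injective. Let $\xi$ be a class in $H^0(Z,\mG)$, in $H^1(Z,\mG)$, or in $H^i(Z,\mF)$ with $i\ge2$. Say that $\xi$ is trivial on $Y\subset Z$ if its restriction comes from $R(Y)$ in the first case, and vanishes in the other cases. It is trivial on each point, and if it is trivial on a compact set, then it is trivial on a neighbourhood of that set.

Suppose that $\xi$ is not trivial on $Z$. Zorn's lemma gives a minimal compact connected $Y\subset Z$ on which it is not trivial. Choose $x$ in the interior of an arc in $Y$, and a bounded component $U$ of the complement of $x$ which meets $Y$. The sets $Y'=Y\setminus U$ and $Y''=Y\cap(U\cup\{x\})$ are compact, connected and smaller than $Y$, so $\xi$ is trivial on both. Their intersection is $\{x\}$.

In degrees $\ge2$ the Mayer--Vietoris sequence gives a contradiction. It does so in degree $1$ too, since $g=g_U+(g-g_U)$ shows that $\mG(Y')\oplus\mG(Y'')\to\mG_x$ is surjective. In degree $0$, let $\xi$ be given by $g'\in R(Y')$ and $g''\in R(Y'')$, and put $g=g'-g''$. Then $|g(x)|<a$. By \eqref{eq:ML} the function $g'-g_U=g''+(g-g_U)$ lies in $R(Y)$ and represents $\xi$ on $Y$, which is again a contradiction.
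\end{pf}

\begin{lem}\label{lem:polydisc}
Every sheaf on $\DD$ has vanishing cohomology in degrees $>n$. Moreover $H^0(\DD,\mO_{a,b})=\mT_{a,b}$ and $H^i(\DD,\mO_{a,b})=0$ for $i>0$.
\end{lem}
\begin{pf}
Let $\pi:\DD\to\DD'$ forget the last coordinate. The fibre over $y$ is a closed disc over $\mH(y)$. The restriction of $\mO_{a,b}$ to it maps to the corresponding sheaf of that disc, isomorphically on stalks. Proper base change and Lemma \ref{lem:line} give $R^i\pi_*=0$ for $i\ge2$, $R^1\pi_*\mO_{a,b}=0$, and
\[
\pi_*\mO_{a,b}=\bigoplus_{j\ge0}(\mO_{\DD'})_{a/r_n^j,\,b/r_n^j}\,T_n^j .
\]
Cohomology on $\DD'$ commutes with direct sums, so we conclude by induction on $n$.
\end{pf}

Since the cohomological dimension is at most $n$, the constant sheaf has a resolution $0\to\mathbb Z\to\mL^0\to\dots\to\mL^n\to0$ by flat soft sheaves, and $\mL^p\otimes\mF$ is soft for every sheaf $\mF$ \cite[Lemmas 3.1.2 and 3.1.4]{KS}. For $Z\subset\DD$ open or closed, let $\mF_Z$ be the restriction of $\mF$ to $Z$, extended by zero, and put
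\[
\Lambda^p_Z(\mF)=\Gamma(\DD,\mL^p\otimes\mF_Z).
\]
These functors are exact and commute with all colimits. For closed $Z$ the complex $\Lambda_Z(\mF)$ computes $H^*(Z,\mF)$. If $\mF$ is seminormed, then $\Lambda^p_Z(\mF)$ has a seminorm whose open balls are the subgroups $\Lambda^p_Z(\mF_{<a})$.

Suppose that $\mF$ is a seminormed sheaf of vector spaces over a valued field, not necessarily complete, and that $V$ is a normed space over that field. Define $(V\otimes\mF)_{<a}$ as the image of $\bigoplus_{v\ne0}v\otimes\mF_{<a/\|v\|}$. The same formula describes the open balls of a tensor product seminorm. Since stalks and the $\Lambda^p_Z$ preserve images and direct sums, we get isometries
\begin{equation}\label{eq:proj}
(V\otimes\mF)_x=V\otimes\mF_x,\qquad\Lambda^p_Z(V\otimes\mF)=V\otimes\Lambda^p_Z(\mF).
\end{equation}

\begin{lem}\label{lem:localglobal}
Let $\mK$ be a complex of seminormed sheaves with contracting differentials. If its stalks at the points of $Z$ are $c$-exact in degrees $i-n,\dots,i$, then the total complex $\Lambda_Z(\mK)$ is $c^{n+1}$-exact in degree $i$.
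\end{lem}
\begin{pf}
We have $\Lambda_Z(\mK)_{a,b}=\Lambda_Z(\mK_{a,b})$. The $i$-th cohomology of this complex has a functorial filtration whose graded pieces are subquotients of $\Lambda^p_Z(\underline H^{i-p}(\mK_{a,b}))$, $0\le p\le n$. By Remark \ref{rem:cexact}, the map $\mK_{a,b}\to\mK_{ca,cb}$ induces zero on these groups. A composite of $n+1$ such maps therefore induces zero on $H^i$.
\end{pf}

\begin{defn}
Let $C(Z)$ be the separated completion of $\Lambda_Z(\mO)$. It is a complex of Banach $\mT$-modules in degrees $0,\dots,n$.
\end{defn}

\begin{prop}\label{prop:C}
\begin{enumerate}
\item The map $\mT\to C(\DD)$ is an isomorphism in $D^-(\mT)$. For compact $S\subset\DD$ there is an exact triangle $C(\DD\setminus S)\to\mT\to C(S)$.
\item Let $N\in D^-(\mT)$ and let $Z$ be open or closed. If $N\Lt_{\mT}\mH_Z$ is zero, lies in $D^{\ge j}$, or lies in $D^{\le j}$, then $N\Lt_{\mT}C(Z)$ is zero, lies in $D^{\ge j}$, or lies in $D^{\le j+n}$, respectively.
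\end{enumerate}
\end{prop}
\begin{pf}
(1) By Lemma \ref{lem:polydisc} all the maps $\mT_{a,b}\to C(\DD)_{a,b}$ are quasi-isomorphisms, so the cone is $1$-exact. The sequence $0\to\Lambda^p_{\DD\setminus S}(\mO)\to\Lambda^p_{\DD}(\mO)\to\Lambda^p_S(\mO)\to0$ is exact on the balls of each radius, so its completion is strictly exact.

(2) Let $\mK$ be the total Koszul complex of the $\tau_i$ on $N\otimes_k\mO$. Rescale the seminorms of its terms so that its differentials are contracting. By \eqref{eq:proj}, its stalk at $x$ has completion $\Kos(N,\mH(x))$, and $\Lambda_Z(\mK)$ has completion $\Kos(N,C(Z))$. Now apply Lemma \ref{lem:localglobal} in each degree.
\end{pf}

\section{Main Theorems}

\subsection{From compact subsets to idempotent objects}

\begin{lem}\label{lem:metric}
The function $\rho$ is an ultrametric on $\DD$, and it is lower semicontinuous on $\DD\times\DD$. For $Y,Z\subset\DD$ we have $\rho(Y,Z)>0$ if and only if $\mH_Y\Lt_{\mT}\mH_Z=0$.
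\end{lem}
\begin{pf}
The $\tau_i$ have a common zero on the spectrum of $\mH(x)\wotimes_k\mH(y)$ if and only if $x=y$. Hence $\rho(x,y)=0$ exactly in this case. Note also that if $\|1-\sum u_i\tau_i\|<1$, then dividing by the unit $\sum u_i\tau_i$ gives an exact solution with the same norms.

Suppose that $\rho(x,y)\le\epsilon$ and $\rho(y,z)\le\epsilon$, where $\epsilon>0$. On $\mH(x)\wotimes_k\mH(y)$ consider the seminorm
\[
p(w)=\inf_u\max\big(\|w-\textstyle\sum u_i\tau_i\|,\ \epsilon\max_i\|u_i\|\big).
\]
By the preceding observation $p(1)=1$. Define $p'$ on $\mH(y)\wotimes_k\mH(z)$ in the same way, writing $\tau_i'$ for the elements $\tau_i$ there. The tensor product of $p$ and $p'$ over $\mH(y)$ is a seminorm on $\mH(x)\wotimes_k\mH(y)\wotimes_k\mH(z)$. It takes the value $1$ at $1$, and it is at most $\epsilon\|u\|$ on $u\tau_i$ and on $u\tau_i'$. So $\sum u_i(\tau_i+\tau_i')=1$ forces $\epsilon\max_i\|u_i\|\ge1$. Thus $\rho(x,z)\le\epsilon$.

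Suppose that $\rho(x,y)>\epsilon$. By density there are $g,g'\in\mT$ and $v_i\in\mT\otimes_k\mT$ such that, for the norm of $\mH(x)\wotimes_k\mH(y)$,
\[
\epsilon\|v_i\|<|g(x)||g'(y)|,\qquad\|g\otimes g'-\textstyle\sum v_i\tau_i\|<|g(x)||g'(y)|.
\]
The norm of $v\in\mT\otimes_k\mT$ is the infimum of $\max_j|a_j(x)||b_j(y)|$ over the expressions $v=\sum a_j\otimes b_j$. It is thus upper semicontinuous in $(x,y)$. So the inequalities persist near $(x,y)$, and they imply $\rho>\epsilon$ there.

Finally, $\Kos(\mH_Y,\mH_Z)$ is the completed direct sum of the complexes $\Kos(\mH(y),\mH(z))$. Uniformly bounded solutions of $\sum u_i\tau_i=1$ give a bounded null-homotopy of it. Conversely, its exactness in degree $0$, applied to the elements $1$, gives such solutions.
\end{pf}

Let $S\subset X$ be compact and uniformly open. Choose $0<\epsilon<\rho(S,X\setminus S)$ and put
\[
S^\epsilon=\{y\in\DD\mid\rho(x,y)\le\epsilon\text{ for some }x\in S\}.
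\]
By Lemma \ref{lem:metric} this set is compact, $\rho(S^\epsilon,\DD\setminus S^\epsilon)\ge\epsilon$, and $S^\epsilon\cap X=S$. We define
\[
\mA_S=\mA\Lt_{\mT}C(S^\epsilon).
\]
Theorem \ref{thm:class} will show that $\mA_S$ does not depend on the choices made.

\begin{prop}\label{prop:exist}
The morphism $\mA\to\mA_S$ is an idempotent object with support $S$.
\end{prop}
\begin{pf}
By base change we may assume that $\mA=\mT$ and $S=S^\epsilon$. Let $U=\DD\setminus S$. We have $\mH_S\Lt_{\mT}\mH_U=0$ by Lemma \ref{lem:metric}. Proposition \ref{prop:C} gives
\[
C(S)\Lt_{\mT}\mH_U=0,\qquad C(U)\Lt_{\mT}\mH_S=0.
\]
Applying it again, to $N=C(S)$, gives $C(S)\Lt_{\mT}C(U)=0$. Since $C(U)$ is the fibre of $\mT\to C(S)$, this proves idempotence, and the displayed equations identify the support.
\end{pf}

\subsection{From idempotent objects to compact subsets}

For $x,y\in\DD$ let $\rho_0(x,y)$ be the minimum of $\max_i|\tau_i|$ on $\mM(\mH(x)\wotimes_k\mH(y))$. This is the least distance between representatives of $x$ and $y$ over a common extension of $k$. Clearly $\rho\le\rho_0$. We need a {\L}ojasiewicz inequality, which we prove by the classical argument with a norm form.

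\begin{lem}\label{lem:loj}
Let $f_1,\dots,f_l$ generate $I$. For every $\epsilon>0$ there is $\delta>0$ such that each $y\in\DD$ with $\max_j|f_j(y)|<\delta$ satisfies $\rho_0(x,y)\le\epsilon$ for some $x\in X$.
\end{lem}
\begin{pf}
We may assume $\mA\ne0$. After extending $k$ and rescaling, we may also assume that the valuation is non-trivial and all $r_i=1$. Let $\mathfrak p$ be a minimal prime over $I$. By Noether normalization \cite[6.1.2]{BGR} there is a Tate algebra $\mT'\subset\mT$ with $\mT'\to\mT/\mathfrak p$ finite and injective. Let $\sigma_1,\dots,\sigma_e$ be the $\mT'$-embeddings of $\mT/\mathfrak p$ in an algebraic closure of the fraction field of $\mT'$, repeated according to the inseparable degree. Since $\mT'$ is normal, the polynomial
\[
\chi(u,Y)=\prod_{s=1}^e\Big(Y-\sum_iu_i\sigma_s(T_i)\Big)
\]
in the variables $u_1,\dots,u_n,Y$ has coefficients in $\mT'$. The coefficients $h_\alpha\in\mT$ of $\chi(u,\sum u_iT_i)$ lie in $\mathfrak p$.

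Given $y\in\DD$, let $L$ be an algebraically closed extension of $\mH(y)$. Extend $\mT'\to L$ to the finite $\mT'$-algebra generated by the images of the $\sigma_s$. Composing with $\sigma_s$ gives an $L$-point $x_s$ of $X$. By the Gauss lemma,
\[
\prod_{s=1}^e\max_i|T_i(y)-T_i(x_s)|=\max_\alpha|h_\alpha(y)|.
\]
Hence $\rho_0(X,y)^e\le\max_\alpha|h_\alpha(y)|$. A power of the product of the minimal primes lies in $I$. Multiplying these inequalities, we obtain $\rho_0(X,y)^N\le c\max_j|f_j(y)|$ with $N$ and $c$ independent of $y$.
\end{pf}

\begin{thm}\label{thm:detect}
Let $N\in D^-(\mA)$. If $N\Lt_{\mA}\mH_X=0$, then $N=0$.
\end{thm}
\begin{pf}
By Proposition \ref{prop:C} with $Z=\DD$, it is enough to show that $N\Lt_{\mT}\mH_{\DD}=0$. Fix a degree $i$. By Lemma \ref{lem:AtoT} there is $c$ such that $\Kos(N,\mH(x))$ is $c$-exact in degree $i$ for all $x\in X$. Take $\delta$ from Lemma \ref{lem:loj} for $\epsilon=1/(4c)$, and let $y\in\DD$.

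Suppose that $|f_j(y)|\ge\delta$ for some $j$. As $f_j$ kills $N$, the left side of \eqref{eq:hefer} for $f=f_j$ acts on $N\wotimes_k\mH(y)$ as the scalar $-f_j(y)$. So $\Kos(N,\mH(y))$ has a null-homotopy of norm at most $\max_l\|g_l\|/\delta$.

Otherwise there are $x\in X$ and a common extension $L$ of $\mH(x)$ and $\mH(y)$ in which the coordinates of $x$ and $y$ differ by at most $\epsilon$. The complexes $\Kos(N,\mH(x))\wotimes_{\mH(x)}L$ and $\Kos(N,\mH(y))\wotimes_{\mH(y)}L$ have the same terms, and their differentials differ by at most $\epsilon$ in norm. In degree $i$, the first is $2c$-exact by Lemma \ref{lem:extend}, so the second is $4c$-exact by Lemma \ref{lem:perturb}. By Lemma \ref{lem:extend} again, $\Kos(N,\mH(y))$ is $8c$-exact in degree $i$.

In both cases the constant is bounded independently of $y$.
\end{pf}

The next lemma shows that idempotence itself supplies the uniform constants which Theorem \ref{thm:detect} requires.

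\begin{lem}\label{lem:dichotomy}
Let $\mA\to E$ be an idempotent object with fibre $F$ and support $S$. Then
\[
F\Lt_{\mA}\mH_S=0,\qquad E\Lt_{\mA}\mH_{X\setminus S}=0,
\]
and $S$ is compact and uniformly open.
\end{lem}
\begin{pf}
Represent $E$ by a complex $P$ of free modules, and $\eta$ by a cycle $e\in P^0$. Then $F$ is represented by the complex $Q$ with $Q^0=\mA\oplus P^{-1}$, $Q^j=P^{j-1}$ for $j\ne0$, and $d(a,p)=ae-dp$ on $Q^0$. Choose a null-homotopy $h$ of $P\wotimes_{\mA}Q$, and numbers $c_j>4\max(1,\|h^j\|,\|h^{j+1}\|)$. Write $P_x$ and $Q_x$ for the base changes to $\mH(x)$. The induced null-homotopy of $P_x\wotimes_{\mH(x)}Q_x$ is no larger than $h$ in any degree.

The sequence of vector spaces $H^0(Q_x)\to\mH(x)\to H^0(P_x)$ is exact, so its outer terms do not both vanish. If $H^0(P_x)\ne0$, then $P_x$ is not $c$-exact in degree $0$ for any $c$. Lemma \ref{lem:prime} then shows that $Q_x$ is $c_j$-exact in every degree $j$, and $x\in S$. If $H^0(P_x)=0$, then $H^0(Q_x)\neq0$. The same lemma shows that $P_x$ is $c_j$-exact in every degree $j$, and $x\notin S$. This proves the two equations. They give
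\[
\mH_S\Lt_{\mA}\mH_{X\setminus S}\cong\mH_S\Lt_{\mA}E\Lt_{\mA}\mH_{X\setminus S}=0,
\]
so $S$ is uniformly open by Lemmas \ref{lem:AtoT} and \ref{lem:metric}.

It remains to show that $S$ is closed. Let $x\in S$ and $p\in P_x^{-1}$. The boundaries in $Q_x^0$ have first coordinate zero, so $c_0$-exactness applied to $(1,p)$ gives $\|e-dp\|\ge1/c_0$. If instead $x\notin S$, then $e$ is a boundary in $P_x$. By density there are $g\in\mA$ and $p\in P^{-1}$ with $\|ge-dp\|_x<|g(x)|/c_0$, where $\|\cdot\|_x$ is the norm of $P^0_x$. Both sides are continuous in $x$, since $P^0$ is free. So the inequality holds on a neighbourhood of $x$, and this neighbourhood misses $S$.
\end{pf}

\begin{thm}\label{thm:class}
Taking supports is a bijection from the isomorphism classes of idempotent objects of $D^-(\mA)$ to the compact uniformly open subsets of $X$. Its inverse is $S\mapsto\mA_S$. There is a morphism $\mA_S\to\mA_{S'}$ under $\mA$ if and only if $S'\subset S$.
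\end{thm}
\begin{pf}
The map is well defined by Lemma \ref{lem:dichotomy} and surjective by Proposition \ref{prop:exist}. Let $E$ and $E'$ be idempotent objects with supports $S$ and $S'$, and let $F$ be the fibre of $\mA\to E$. Suppose that $S'\subset S$. We have $\mH_X=\mH_S\oplus\mH_{X\setminus S}$. By Lemma \ref{lem:dichotomy}, $F$ annihilates the first summand and $E'$ annihilates the second. So $F\Lt_{\mA}E'=0$ by Theorem \ref{thm:detect}. Conversely, this vanishing implies $S'\subset S$, as one sees on fibres. Remark \ref{rem:idem}(2) now gives the last assertion. If $S=S'$, it gives morphisms in both directions, which are inverse to each other by uniqueness.
\end{pf}

In particular, whether a compact set is uniformly open does not depend on the presentation of $\mA$.

\subsection{Homotopy epimorphisms and covers}

\begin{prop}\label{prop:amplitude}
Let $S\subset X$ be compact and uniformly open. Then $\mA_S\Lt_{\mA}M\in D^{\ge0}$ for every finite $\mA$-module $M$. Moreover $\mA_S\in D^{\le\max(0,\dim X-1)}$.
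\end{prop}
\begin{pf}
Let $E=C(S^\epsilon)$ and $F=C(\DD\setminus S^\epsilon)$. Because of the triangle $F\Lt_{\mT}\mA\to\mA\to\mA_S$, it is enough to prove that
\begin{equation}\label{eq:amp}
E\Lt_{\mT}M\in D^{\ge0},\qquad F\Lt_{\mT}M\in D^{\le m}
\end{equation}
for every finite $\mT$-module $M$ whose support has dimension at most $m$. We use only that $E$ is idempotent with fibre $F$, and that both lie in degrees $0,\dots,n$. By Lemma \ref{lem:extend} we may therefore extend $k$, and assume that the valuation is non-trivial and all $r_i=1$.

Let $\mathfrak p$ be a prime ideal with $\dim\mT/\mathfrak p=l\le m$. After an automorphism of $\mT$, the quotient $\mT/\mathfrak p$ is a finite extension of $\mT'=k\{T_1,\dots,T_l\}$. For each $j>l$ the ideal $\mathfrak p$ contains a monic polynomial $P_j\in\mT'[T_j]$ with coefficients of norm at most $1$ \cite[6.1.2, 6.3.4]{BGR}. The algebra $R=\mT/(P_{l+1},\dots,P_n)$ is finite free over $\mT'$, and $\mathfrak p$ is one of its minimal primes. Thus the module $\mT/\mathfrak p$ is both a quotient and a submodule of $R$.

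We first prove \eqref{eq:amp} for $R$. For $y\in\DD'=\mM(\mT')$ let $L_y$ be a completed algebraic closure of $\mH(y)$, and put $W=R\wotimes_{\mT'}\coprod_yL_y$. Over $L_y$ factor $P_j=\prod_s(T_j-a_{js})$, where $|a_{js}|\le1$. The products $\prod_j\prod_{s\le s_j}(T_j-a_{js})$ with $0\le s_j<\deg P_j$ form an orthonormal basis of $R\otimes_{\mT'}L_y$. In the lexicographic order, the final segments of this basis span ideals. So $W$ has a finite strict filtration whose graded pieces have the form $\coprod_yL_y$, with $\mT$ acting on $L_y$ through $\mH(x_y)$ for some $x_y\in\DD$.

By Lemmas \ref{lem:dichotomy} and \ref{lem:extend}, the derived tensor product of such a piece with $E$ is the summand on which $x_y$ lies in the support of $E$. Its derived tensor product with $F$ is the complementary summand. Hence, for $G=E$ and for $G=F$,
\[
(G\Lt_{\mT}R)\Lt_{\mT'}\coprod_yL_y\cong G\Lt_{\mT}W\in D^{\ge0}\cap D^{\le0}.
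\]
By Lemma \ref{lem:extend} we may replace $\coprod_yL_y$ by $\mH_{\DD'}$ on the left. Proposition \ref{prop:C} for the polydisc $\DD'$ now gives \eqref{eq:amp} for $R$.

By the Koszul formula, $E\Lt_{\mT}M\in D^{\ge-n}$ for all $M$. Suppose that $E\Lt_{\mT}M\in D^{\ge-s}$ for all $M$ under consideration, where $s>0$. An exact sequence $0\to\mT/\mathfrak p\to R\to M'\to0$ then shows that $E\Lt_{\mT}\mT/\mathfrak p\in D^{\ge1-s}$. Every $M$ is an iterated extension of such modules $\mT/\mathfrak p$, so the same bound holds for $M$. By descending induction we reach $s=0$. Likewise $F\Lt_{\mT}M\in D^{\le n}$ for all $M$, and the sequences $0\to M'\to R\to\mT/\mathfrak p\to0$ lower any common upper bound $s>m$ to $s-1$.
\end{pf}

Recall that a compact uniformly open set $S$ is Stein if $\mA_S\in D^{\le0}$.

\begin{thm}\label{thm:main}
Let $\mA$ be a $k$-affinoid algebra and $X=\mM(\mA)$. The assignment $\mB\mapsto\mM(\mB)$ is a bijection from the isomorphism classes of homotopy epimorphisms $\mA\to\mB$, with $\mB$ any commutative Banach $k$-algebra, to the Stein compact uniformly open subsets $S\subset X$. If $\dim X\le1$, every compact uniformly open subset is Stein. For corresponding $\mB$ and $S$ the following hold.
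\begin{enumerate}
\item We have $\mB\cong\mA_S$, and $\mM(\mB)\to X$ is a homeomorphism onto $S$ which preserves completed residue fields.
\item The ring homomorphism $\mA\to\mB$ is flat.
\item Let $\mA'$ be an affinoid algebra over an extension of $k$, and let $\mA\to\mA'$ be a bounded homomorphism. Then $\mB\Lt_{\mA}\mA'\cong\mB\wotimes_{\mA}\mA'$. The homomorphism factors through $\mB$ if and only if $\mM(\mA')\to X$ has image in $S$, and the factorization is unique.
\end{enumerate}
\end{thm}
\begin{pf}
By Proposition \ref{prop:amplitude}, $\mA_S$ is isomorphic to a Banach module exactly when $S$ is Stein, and this is always so if $\dim X\le1$. By Remark \ref{rem:idem}(1) and Theorem \ref{thm:class}, taking supports is therefore a bijection from the homotopy epimorphisms to the Stein sets, and $\mB\cong\mA_S$. The fibre of $\mM(\mB)\to X$ over $x$ is the spectrum of $\mB\wotimes_{\mA}\mH(x)$. By Lemma \ref{lem:dichotomy} this algebra is $\mH(x)$ for $x\in S$ and zero otherwise. As $\mM(\mB)$ is compact, (1) follows.

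Resolve a finite $\mA$-module $M$ by finite free modules. By Proposition \ref{prop:amplitude} the resolution stays exact in negative degrees after tensoring with $\mB$. This proves (2).

The object $\mB\Lt_{\mA}\mA'$ is idempotent over $\mA'$ and lies in $D^{\le0}$. It lies in $D^{\ge0}$ by Theorem \ref{thm:class} and Proposition \ref{prop:amplitude} for $\mA'$. Hence it is $\mB\wotimes_{\mA}\mA'$. If $\mM(\mA')$ maps into $S$, its support is all of $\mM(\mA')$, so $\mA'\to\mB\wotimes_{\mA}\mA'$ is an isomorphism by Theorem \ref{thm:class}. This yields a factorization, which is unique because $\mA\to\mB$ is an epimorphism. The converse follows from (1).
\end{pf}

For a polydisc the answer can be put without homological algebra. For compact $S\subset\DD$ let $\widehat{\mO}(S)=\varprojlim_a\Gamma(S,\mO/\mO_{<a})$, with the supremum norm. This is the algebra of families $(f(x))\in\prod_{x\in S}\mH(x)$ which, for every $a>0$, are locally on $S$ within $a$ of an analytic function.

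\begin{cor}\label{cor:corona}
A morphism of Banach algebras $\mT\to\mB$ is a homotopy epimorphism if and only if there are a compact set $S\subset\DD$ and a constant $c$ such that
\begin{enumerate}
\item $\mB\cong\widehat{\mO}(S)$ as Banach $\mT$-algebras;
\item for every $y\in\DD\setminus S$, the equation $\sum u_i\tau_i=1$ has a solution in $\mB\wotimes_k\mH(y)$ with $\|u_i\|\le c$.
\end{enumerate}
In particular, the norm of such a $\mB$ is equivalent to its spectral seminorm.
\end{cor}
\begin{pf}
We have $C(S)=\varprojlim_a\Lambda_S(\mO/\mO_{<a})$, so $\widehat{\mO}(S)$ is the kernel of the first differential of $C(S)$, with the induced norm. As in Lemma \ref{lem:metric}, condition (2) says that $\mB\Lt_{\mT}\mH_{\DD\setminus S}=0$. So both conditions are necessary, by Theorem \ref{thm:main}, Remark \ref{rem:idem}(1) and Lemma \ref{lem:dichotomy}.

Assume that they hold. Evaluating the $u_i$ at points of $S$ shows that $S$ is uniformly open, so $C(S)$ is idempotent. By Proposition \ref{prop:C}, $\mB\Lt_{\mT}C(\DD\setminus S)=0$. Hence $\mT\to\mB$ extends to a morphism $C(S)\to\mB$. Its composite with $\mB\to C(S)$ is an endomorphism of $C(S)$ under $\mT$, and so it is the identity. Thus $C(S)$ is a retract of $\mB$ and lies in $D^{\le0}$. It follows that $\mB\to C(S)$ is an isomorphism.
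\end{pf}

Condition (2) of the next theorem is the definition of a cover in the homotopy Zariski topology of \cite{TV}, in the form used in \cite[Definition 1.1]{BK}.

\begin{thm}\label{thm:covers}
Let $\mA\to\mB_i$, $1\le i\le m$, be homotopy epimorphisms from an affinoid algebra to Banach algebras. The following are equivalent.
\begin{enumerate}
\item The sets $\mM(\mB_i)$ cover $X$.
\item The functors $-\Lt_{\mA}\mB_i$ on $D^-(\mA)$ form a conservative family.
\item The following complex is strictly exact:
\[
0\to\mA\to\prod_i\mB_i\to\prod_{i<j}\mB_i\wotimes_{\mA}\mB_j\to\dots\to\mB_1\wotimes_{\mA}\cdots\wotimes_{\mA}\mB_m\to0.
\]
\end{enumerate}
\end{thm}
\begin{pf}
A derived tensor product of some of the $\mB_i$ is idempotent and lies in $D^{\le0}$. By Theorem \ref{thm:class} and Proposition \ref{prop:amplitude} it agrees with the underived one. So the complex in (3) represents $G=F_1\Lt_{\mA}\cdots\Lt_{\mA}F_m$, where $F_i$ is the fibre of $\mA\to\mB_i$.

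If (1) holds, then $\mH_X$ is a summand of $\bigoplus_i\mH_{\mM(\mB_i)}$. So $G\Lt_{\mA}\mH_X=0$ by Lemma \ref{lem:dichotomy}, and Theorem \ref{thm:detect} gives (3). If (3) holds and $N\Lt_{\mA}\mB_i=0$ for all $i$, then $N\cong N\Lt_{\mA}G=0$. Applied to cones, this gives (2). If $x$ lies in none of the $\mM(\mB_i)$, then all the functors annihilate $\mH(x)$, and (2) fails.
\end{pf}

\subsection{Uniformly open sets in geometric terms}

\begin{example}\label{ex:trop}
Let $f_1,\dots,f_m\in\mT$, let $\epsilon>0$, and let $\Sigma\subset\mathbb R^m$ be any closed set. Then
\[
S=\{x\in X\mid(\max(|f_j(x)|,\epsilon))_j\in\Sigma\}
\]
is compact and uniformly open. Indeed, for $x\in S$ and $y\in X\setminus S$ there is $j$ such that $|f_j(x)|\ne|f_j(y)|$ and the larger of the two exceeds $\epsilon$. Then $f_j(x)\otimes1-1\otimes f_j(y)$ has an inverse of norm at most $1/\epsilon$, and we apply \eqref{eq:hefer}.

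For a Cantor set $\Sigma\subset[\frac12,1]$, the set $\{|T|\in\Sigma\}$ thus gives a homotopy epimorphism from $k\{T\}$ to a Banach algebra with infinitely many idempotents, which is not Noetherian. In the unit bidisc, the union of $V_1=\{|T_1|=1\}$ and $V_2=\{|T_2|=1\}$ is uniformly open but not Stein. Its idempotent object is the complex $\mA_{V_1}\times\mA_{V_2}\to\mA_{V_1\cap V_2}$, in which $T_1^{-1}T_2^{-1}$ is not a boundary.
\end{example}

\begin{example}\label{ex:disc}
Let $k$ be algebraically closed. The norm on the completed tensor product of two extensions of $k$ is then multiplicative \cite{Poi,BY}. For $n=1$ it follows that $\rho=\rho_0$. So the homotopy epimorphisms out of $k\{T\}$ are exactly the algebras $\widehat{\mO}(S)$ with $S$ compact and $\rho_0(S,\DD\setminus S)>0$. In particular $k\{T\}\to\mH(x)$ is a homotopy epimorphism if and only if $x$ has positive radius, that is, $x$ is not a $k$-point.
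\end{example}

\begin{prop}\label{prop:geom}
Suppose that $k$ is perfectoid or has residue characteristic zero. Then $S\subset X$ is uniformly open if and only if $\rho_0(S,X\setminus S)>0$.
\end{prop}
\begin{pf}
Since $\rho\le\rho_0$, it suffices to find, for given $n$, $\epsilon$ and $s$, a constant $c$ with the following property. Let $L$ and $K$ be extensions of $k$, let $t\in L^n$ and $t'\in K^n$ have coordinates of absolute value at most $s$, and put $R=L\wotimes_kK$ and $\tau_i=t_i\otimes1-1\otimes t_i'$. If $\max_i|\tau_i|>\epsilon$ on $\mM(R)$, then $\sum u_i\tau_i=1$ has a solution in $R$ with $\|u_i\|<c$. Up to the value of $c$, this says that the Koszul complex of the $\tau_i$ on $R$ is $c$-exact. By Lemma \ref{lem:extend} we may enlarge $L$ and $K$, and we take them algebraically closed.

Suppose that $k$ is perfectoid. Then $R$ is perfectoid and its norm is spectral (\cite[Proposition 6.18]{Sz1}; see also \cite{TZ}). On $Y=\operatorname{Spa}(R,R^\circ)$ we have $H^0(Y,\mO^+)=R^\circ$, and the higher cohomology of $\mO^+$ is almost zero \cite[Theorem 6.3]{Sz1}. Rescale so that $s\le1$, and choose $\varpi\in k$ with $0<|\varpi|<\min(\epsilon,1)$. Locally on $Y$ some $\tau_i$ divides $\varpi$ in $\mO^+$. So $\varpi$ kills the cohomology sheaves of the Koszul complex on $\mO^+$, and $\varpi^{n+1}$ kills its hypercohomology. Hence $\varpi^{n+2}\in\sum\tau_iR^\circ$, as required.

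In residue characteristic zero we find $c$ independent of $k$, by induction on $n$. For $n=0$ the hypothesis is never satisfied. We treat three cases in turn.

(a) Suppose that $t_1\in k$. Then $\tau_1$ is a scalar in $K$. Either $|\tau_1|>\epsilon$ and we invert it, or the induction hypothesis applies to $\tau_2,\dots,\tau_n$.

(b) Suppose that $k$ is algebraically closed and $t_1\notin k$. Let $L_1$ be the completion of $k(t_1)$ and $R_1=L_1\wotimes_kK$. The function $t_1$ identifies $\mM(R_1)$ with a compact subset $Z$ of a disc over $K$. The norm of $R_1$ is multiplicative. So $R_1$ is the completion of $R(Z)$, and $Z$ is connected by Shilov's idempotent theorem \cite[\S7.4]{Ber}. By Lemma \ref{lem:line} the cone of $R_1\to C(Z)$ is $1$-exact. Hence the cone of $R\to L\wotimes_{L_1}C(Z)$ is $2$-exact. By Remark \ref{rem:cexact} it suffices to bound the constant of the Koszul complex on $L\wotimes_{L_1}C(Z)$. Apply \eqref{eq:proj} and Lemma \ref{lem:localglobal} to the Koszul complex on the sheaf $L\otimes_{k(t_1)}\mO_Z$. Its completed stalks are the Koszul complexes on $L\wotimes_{L_1}\mH(z)$, $z\in Z$. These are covered by case (a) over the field $L_1$.

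(c) In general, let $k^a\subset L$ be the algebraic closure of $k$. For each embedding $\sigma:k^a\to K$, cases (a) and (b) give a solution in $L\wotimes_{k^a,\sigma}K$ of norm $<c$. Hence there is an approximate solution, and so an exact one, of norm $<c$ in $L\wotimes_{k',\sigma}K$ for some finite Galois extension $k'/k$. By compactness of the Galois group, one $k'$ serves for all $\sigma$. It remains to see that $R=\prod_{\sigma:k'\to K}L\wotimes_{k',\sigma}K$ isometrically, or in other words that the primitive idempotents of $k'\otimes_kk'$ have norm $1$. Since $|\Tr_{k'/k}(1)|=1$, the trace form identifies $k'$ isometrically with its dual. The resulting isometry $k'\otimes_kk'\cong\operatorname{End}_k(k')$ sends the diagonal idempotent to the identity. The other primitive idempotents are its Galois conjugates.
\end{pf}

\begin{example}\label{ex:imperfect}
Some hypothesis on $k$ is needed in Proposition \ref{prop:geom}. Let $k$ have characteristic $p$, and let $b\in k$ have absolute value $1$ and a residue which is not a $p$-th power. Fix $0<\epsilon<1$, and in the unit disc put
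\[
S=\{|T^q-b|\ge\epsilon^q\text{ for all }q=p,p^2,\dots\}.
\]
Over the completed algebraic closure, $S$ is the complement of the open discs of radius $\epsilon$ around the roots $\beta_q=b^{1/q}$, which lie in distinct residue classes. So $\rho_0(S,\DD\setminus S)\ge\epsilon$. Let $y_q\notin S$ be the zero of $T^q-b$, and let $x_q\in S$ be the boundary point of the disc around it. In $\mH(x_q)\wotimes_k\mH(y_q)$ we have
\[
(T-\beta_q)^{-1}=(T-\beta_q)^{q-1}/(T^q-b).
\]
As $1,\beta_q,\dots,\beta_q^{q-1}$ is an orthonormal basis of $\mH(y_q)$, this element has norm at least $\epsilon^{-q}$. Hence $\rho(x_q,y_q)\to0$. So $S$ is not the spectrum of a homotopy epimorphism, although by Example \ref{ex:disc} its preimage over the completed algebraic closure is one.
\end{example}

\section{A remaining question}

In dimension at least two, the Stein condition in Theorem \ref{thm:main} is cohomological. For a polydisc, Corollary \ref{cor:corona} turns it into a Nullstellensatz with bounds. We have not decided whether the bounds can be dropped once $S$ is known to be uniformly open. Equivalently, is a compact uniformly open $S\subset\DD$ Stein as soon as $\mM(\widehat{\mO}(S))\to\DD$ has image $S$? A positive answer would be a non-Archimedean form of Skoda's division estimates. None of the results above depends on it.

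\appendix
\section{Exactness with constants}

Spaces in this appendix are seminormed spaces over a complete non-Archimedean field. We use three standard facts; see \cite[2.6.2]{BGR} and \cite[Lemme 3.1]{Poi}. A finite-dimensional normed space has a basis $(e_j)$, with prescribed first vector, such that $\|\sum\lambda_je_j\|\ge\frac12\max_j|\lambda_j|\|e_j\|$. Tensor products preserve isometries. Finally, $\|v\otimes w\|=\|v\|\|w\|$.

\begin{defn}\label{defn:cexact}
Let $c\ge1$. A complex $M$ with bounded differentials is \emph{$c$-exact in degree $i$} if, whenever $m\in M^i$ satisfies $\|m\|<b$ and $\|dm\|<a$, there is $m'\in M^{i-1}$ with $\|m'\|<cb$ and $\|m-dm'\|<ca$.
\end{defn}

\begin{rem}\label{rem:cexact}
The condition is unchanged by separated completion. It holds for a completed direct sum if and only if it holds for each summand. It follows from the existence of a null-homotopy of norm at most $c$.

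A complex of Banach spaces is $c$-exact in degree $i$ for some $c$ if and only if $d^{i-1}$ and $d^i$ are strict and $d^{i-1}$ has image $\ker d^i$. For the forward direction, iterating the condition with $a\to0$ writes each cycle as the boundary of an element of controlled norm, and $dm=d(m-dm')$ shows that $d^i$ is strict. For the converse, strictness of $d^i$ gives a cycle near $m$, which lifts with controlled norm along $d^{i-1}$.

If the differentials are contracting, the condition says exactly that the maps $H^i(M_{a,b})\to H^i(M_{ca,cb})$ vanish for all $0<a<b<\infty$. Consider a contracting morphism of such complexes. The long exact sequences show that if two of its source, target and cone are $c$-exact in all degrees, then the third is $c^2$-exact in all degrees.
\end{rem}

\begin{lem}\label{lem:extend}
Let $V\ne0$ be a Banach space. If one of $M$ and $M\wotimes V$ is $c$-exact in degree $i$, then the other is $2c$-exact in degree $i$.
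\end{lem}
\begin{pf}
We may work with $M\otimes V$. Finitely many of its elements lie in $M\otimes V'$ for some finite-dimensional $V'\subset V$. For a basis of $V'$ as above, $\|\sum m_j\otimes e_j\|$ lies between $\frac12\max_j\|m_j\|\|e_j\|$ and $\max_j\|m_j\|\|e_j\|$. To pass from $M$ to $M\otimes V$, solve the problem in each coordinate. To pass back, solve it for $m\otimes e_1$ and take the first coordinate.
\end{pf}

\begin{lem}\label{lem:witness}
Suppose that $M$ is not $c$-exact in degree $i$. Then there are $m\in M^i$ and $b>0$ such that $\|m\|<b$, $\|dm\|<b/c$, and $\|m-dm'\|\ge b/2$ whenever $\|m'\|<cb$.
\end{lem}
\begin{pf}
Suppose that no such pair exists, and let $\|m\|<b$ and $\|dm\|<a$. As long as $b>ca$, we can replace $(m,b)$ by $(m-dm',b/2)$ for some $m'$ with $\|m'\|<cb$. This does not change $dm$. After finitely many steps $b\le ca$, and the sum of the elements $m'$ is as required in Definition \ref{defn:cexact}.
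\end{pf}

\begin{lem}\label{lem:perturb}
Let $(M,d)$ be $c$-exact in degree $i$, and let $d'$ be another differential with $\|d-d'\|\le1/(2c)$. Then $(M,d')$ is $2c$-exact in degree $i$.
\end{lem}
\begin{pf}
If $\|m\|<b$ and $\|d'm\|<b/(2c)$, then $\|dm\|<b/(2c)$. So there is $m'$ with $\|m'\|<cb$ and $\|m-dm'\|<b/2$. Then $\|m-d'm'\|<b/2$, and Lemma \ref{lem:witness} applies.
\end{pf}

\begin{lem}\label{lem:prime}
Let $M$ and $N$ be bounded above complexes of Banach spaces. Suppose that $M\wotimes N$ has a null-homotopy $h$ of norm $<c/4$ in degrees $i+j$ and $i+j+1$. Then $M$ is $c$-exact in degree $i$, or $N$ is $c$-exact in degree $j$.
\end{lem}
\begin{pf}
Otherwise Lemma \ref{lem:witness} gives pairs $(v,b)$ for $M^i$ and $(w,b')$ for $N^j$. On $M^i$ define the seminorm
\[
p(m)=\inf_{m'}\max\big(\|m-dm'\|,\ \|m'\|/(2c)\big),
\]
and define $q$ on $N^j$ in the same way. Then $p(v)\ge b/2$ and $q(w)\ge b'/2$. Let $\nu$ be the seminorm on $(M\wotimes N)^{i+j}$ given by $p\otimes q$ on the component $M^i\wotimes N^j$. It satisfies
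\[
\nu(z)\le\|z\|,\qquad\nu(dz)\le\|z\|/(2c),\qquad\nu(v\otimes w)\ge bb'/4 .
\]
But $v\otimes w=dh(v\otimes w)+hd(v\otimes w)$, where $\|v\otimes w\|<bb'$ and $\|d(v\otimes w)\|<bb'/c$. So $\nu(v\otimes w)<bb'/4$, a contradiction.
\end{pf}

\end{document}
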